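\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mthree}{\mathbb{M}^{3\times 3}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\cA}{\mathcal{A}_{\lambda,\mu}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\test}[2]{\langle #1,#2\rangle}

\title[A short derivation of linear theories for thin-walled beams]{Thin-walled beams with an arbitrary cross-section: a short derivation of the linear theories from nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davoli's $\Gamma$-convergence theorem for nonlinearly elastic thin-walled beams with a curved cross-section of diameter $h$ and thickness $\delta_h$, at energies of order $\epsilon_h^2$ with $\epsilon_h=O(\delta_h^2)$. The constraints of all the limit models follow from one identity, obtained by integrating twice along the cross-section, and one formula gives the recovery sequence in every regime. The proof also removes the assumption on the zeros of the curvature that was required when $\delta_h\ll h^3$.
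\end{abstract}
\maketitle

\section{Introduction}

Three lengths describe a thin-walled beam: its span, the diameter of its cross-section, and the thickness of its wall. Each is much smaller than the previous one. When the wall is curved, the cross-section cannot twist or change shape non-uniformly along the beam without stretching the longitudinal fibres, and the strength of this coupling depends on how the three lengths compare.

In this paper we give a simpler proof of the theorem of Davoli \cite{D}, which derives this coupling from three-dimensional nonlinear elasticity.

That theorem belongs to the line of work based on the rigidity estimate of Friesecke, James, and M\"uller \cite{FJM}, which includes plates \cite{FJM,FJM2}, rods \cite{MM}, shells \cite{LMP}, and thin-walled beams with a rectangular cross-section \cite{FMP,FMP2}. For curved cross-sections, Davini, Freddi, and Paroni \cite{DFP} obtained models of Vlasov type from linear elasticity, and Paroni and Picchi Scardaoni \cite{PP} started from shallow shell energies. We know of no proof of the nonlinear result other than the one in \cite{D}.

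The beam occupies the set
$$\Omega_h:=\big\{x_1e_1+h\gamma(s)+\delta_h t\,n(s):\ x_1\in(0,L),\ s\in(0,1),\ |t|<\tfrac12\big\},$$
where $\gamma$ is a planar curve with normal $n$, not a segment, and $\delta_h\ll h\ll1$. We consider deformations whose energy per unit cross-section is of order $\epsilon_h^2$, with $\epsilon_h/\delta_h^2\to\ell<+\infty$. In the limit they are described by a twist $w(x_1)$, an axial strain $g(x_1,s)$, and a change of curvature $b(x_1,s)$ of the cross-section. The limit energy is
$$\frac1{24}\int_0^L\!\!\int_0^1Q_2(s,w',b)\,ds\,dx_1+\frac12\int_0^L\!\!\int_0^1\mathbb{E}g^2\,ds\,dx_1 .$$
It is finite on a class $\cA$ of triples $(w,g,b)$, which takes five different forms according to the values of
$$\lambda:=\lim_{h\to0}\frac{\delta_h}{h^2},\qquad \mu:=\lim_{h\to0}\frac{\delta_h}{h^3}.$$
The precise statements are Theorems \ref{liminf} and \ref{limsup}, which correspond to \cite[Theorems 6.3 and 7.1]{D}. For $\mu=0$ the upper bound in \cite{D} requires the zero set of the curvature of $\gamma$ to consist of finitely many points and intervals. We do not need this assumption.

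Our proof rests on three observations.

First, rigidity gives a decomposition of the deformation gradient as $Id+\frac{\epsilon_h}{\delta_h}A^h+\epsilon_hG^h$, with $A^h$ exactly skew-symmetric. From then on the kinematics is linear. The recovery sequence has the same form, so one lemma handles the energy in both bounds.

Second, let $\Pi$ be the projection that removes from a function of $s$ its component in the span of $1,\gamma_2,\gamma_3$. Two integrations in $s$ give an explicit operator $\Lambda$ such that the approximate axial strain and twist satisfy
\begin{equation}\label{idea}
\Pi g^h=\frac{h^2}{\delta_h}\,\partial_1^2\Lambda w^h+O(h)
\end{equation}
in a weak sense. Roughly, $w^h$ is a function of $x_1$ plus $h\int_0^sb$. The two thresholds $\delta_h\sim h^2$ and $\delta_h\sim h^3$, and all the constraints, can be read from \eqref{idea}. This replaces the rescaled Korn inequality of \cite{D}, the lemma of J.L.~Lions, and the analysis of sequences in $W^{-2,2}$ in \cite[Lemma 3.7]{D}.

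Third, \eqref{idea} can be used backwards, to define the displacement from the twist. We regularize the twist in $s$ by piecewise affine interpolation on a mesh of size $\delta_h$. This violates the constraint, but the resulting error in the strain is only $O(h^3)$. Hence we never have to approximate by smooth infinitesimal isometries, which is where the zeros of the curvature entered in \cite{D}. One formula replaces the five constructions given there.

Several ingredients are borrowed. The approximation of the gradient by local rotations and the truncation in the lower bound come from \cite{FJM,FJM2}. Decompositions of deformations of a similar kind are used in \cite{BG}. The normalization of the rotation, and the identification of $w$, $b$, and of the $t$-dependence of the strain, follow \cite{FMP,D}. The Kirchhoff--Love ansatz in terms of a skew-symmetric field, and the idea of regularizing at an $h$-dependent scale, are found in \cite{LMP} (see also \cite{FJM}). The operator $\Lambda$ expresses the classical relation between warping and the motion of the cross-section in its plane \cite{V,S}; in particular, $\Lambda1$ is Vlasov's normalized sectorial coordinate. Apart from textbook facts, the only result we use without proof is the rigidity estimate.

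Section \ref{setting} fixes the setting, and Section \ref{prelim} contains the rigidity estimate and two elementary lemmas. In Section \ref{classes} we rewrite the limit classes in terms of $\Lambda$ and prove the approximation result. Compactness, the lower bound, and the upper bound are proved in Sections \ref{compactness}, \ref{lower}, and \ref{upper}.

\medskip
{\bf Notation.} Primes and dots denote derivatives with respect to $x_1$ and $s$. We set $(a\otimes c)z:=(c\cdot z)a$ and use the Euclidean norm on matrices. A norm $\|\cdot\|$ without subscript is an $L^2$ norm. The constants $C$ do not depend on $h$, which is always taken small enough. From now on we write $\delta$ and $\epsilon$ for $\delta_h$ and $\epsilon_h$.

\section{Setting of the problem}\label{setting}

Let $\gamma=(0,\gamma_2,\gamma_3):[0,1]\to\R^3$ be a simple curve of class $C^6$ with $|\dot\gamma|=1$. We set
$$J:=e_3\otimes e_2-e_2\otimes e_3,\qquad \tau:=\dot\gamma,\qquad n:=J\tau,\qquad N:=\gamma\cdot n .$$
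Then $\dot\tau=kn$ and $\dot n=-k\tau$, where $k$ is the curvature. We assume $k\not\equiv0$. Thus the continuous unit vector $\tau$ is not constant, and
\begin{equation}\label{span}
\text{the vectors $\tau(s)$, $s\in[0,1]$, span the plane $e_1^\perp$.}
\end{equation}
Throughout the paper, as $h\to0$,
\begin{equation}\label{scal}
\frac\delta h\to0,\qquad \frac{\epsilon}{\delta^2}\to\ell\in[0,+\infty),\qquad \lambda_h:=\frac{\delta}{h^2}\to\lambda,\qquad \mu_h:=\frac{\delta}{h^3}\to\mu,
\end{equation}
with $\lambda,\mu\in[0,+\infty]$. Note that $\lambda>0$ forces $\mu=+\infty$.

The energy density $W:\mthree\to[0,+\infty]$ is continuous, is of class $C^2$ near $SO(3)$, and vanishes on $SO(3)$. For some $c>0$ it satisfies
$$W(RF)=W(F),\qquad W(F)\ge c\dist^2(F,SO(3))\qquad\text{for all }F\in\mthree,\ R\in SO(3).$$

Let $\omega:=(0,L)\times(0,1)$ and $\Omega:=\omega\times(-\frac12,\frac12)$. The map
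$$\psi^h(x_1,s,t):=x_1e_1+h\gamma(s)+\delta t\,n(s)$$
parametrizes $\Omega_h$ over $\Omega$. For $y\in W^{1,2}(\Omega;\R^3)$, the gradient of $y\circ(\psi^h)^{-1}$ at the point $\psi^h$ is
$$\nabla_hy:=\partial_1y\otimes e_1+\frac{\partial_sy}{h-\delta tk}\otimes\tau+\frac{\partial_ty}{\delta}\otimes n$$
(this is $\nabla_{h,\delta_h}y\,R_0^T$ in the notation of \cite{D}). The energy per unit cross-section is
$$\cJ^h(y):=\int_\Omega\Big(1-\frac{\delta tk}{h}\Big)W(\nabla_hy)\,dx_1\,ds\,dt .$$
The axial strain and the twist of $y$ are
\begin{equation}\label{gw}
g^h[y]:=\frac1\epsilon\,\partial_1(y_1-x_1),\qquad
w^h[y]:=\frac{\delta}{h\epsilon}\int_{-1/2}^{1/2}\partial_s(y-\psi^h)\cdot n\,dt .
\end{equation}

The form $Q_3(F):=D^2W(Id)F:F$ depends only on $\sym F$ and is positive definite on symmetric matrices. With
$$H(s,a,b):=a\,(e_1\otimes\tau+\tau\otimes e_1)+b\,\tau\otimes\tau,$$
the coefficients of the limit energy are
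\begin{equation}\label{coeff}
\mathbb E:=\min_{Me_1=0}Q_3(e_1\otimes e_1+M),\qquad Q_2(s,a,b):=\min_{\sigma\in\R^3}Q_3\big(H(s,a,b)+\sigma\otimes n\big).
\end{equation}
Every matrix $F$ has the same symmetric part as a matrix with first column $F_{11}e_1$. Hence $Q_3(F)\ge\mathbb EF_{11}^2$.

\section{Preliminary results}\label{prelim}

We use the rigidity estimate in the following form; see \cite[Theorem 3.1]{FJM} and \cite[Theorem 5]{FJM2}.

\begin{teo}\label{fjm}
Let $U\subset\R^3$ be a bounded Lipschitz domain. For every $u\in W^{1,2}(U;\R^3)$ there is $R\in SO(3)$ with
$$\|\nabla u-R\|_{L^2(U)}\le C(U)\,\|\dist(\nabla u,SO(3))\|_{L^2(U)}.$$
One constant serves for all dilations of a family of uniformly bi-Lipschitz images of a cube.
\end{teo}

The next lemma is the only place where $W$ is expanded.

\begin{lem}\label{energy}
Suppose that
\begin{equation}\label{form}
\nabla_hy^h=Id+\frac\epsilon\delta A^h+\epsilon G^h,\qquad (A^h)^T=-A^h,
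\end{equation}
where $A^h\to A$ strongly and $G^h\deb G$ weakly in $L^2(\Omega;\mthree)$, and $A$ is bounded. Set $S:=\sym G-\frac\ell2A^2$. Then
$$\liminf_{h\to0}\frac{\cJ^h(y^h)}{\epsilon^2}\ge\frac12\int_\Omega Q_3(S).$$
If moreover $G^h\to G$ strongly and $A^h+\delta G^h$ is bounded in $L^\infty$, then $\epsilon^{-2}\cJ^h(y^h)$ converges to the right-hand side.
\end{lem}

\begin{proof}
Near the identity $W(F)=W(\sqrt{F^TF})$. Since $Q_3$ is positive definite on symmetric matrices, Taylor's formula gives
\begin{equation}\label{taylor}
W(F)=\big(\tfrac12+o(1)\big)\,Q_3\big(\tfrac12(F^TF-Id)\big)\qquad\text{as }F\to Id .
\end{equation}
Put $F^h:=\nabla_hy^h$ and $D^h:=A^h+\delta G^h$. Then $F^h=Id+\frac\epsilon\delta D^h$, $D^h\to A$ in $L^2$, and
$$S^h:=\frac{(F^h)^TF^h-Id}{2\epsilon}=\sym G^h+\frac{\epsilon}{2\delta^2}(D^h)^TD^h .$$
The last term tends to $-\frac\ell2A^2$ in $L^1$. Let $\chi^h$ be the characteristic function of $\{|D^h|\le\delta^{-1/2}\}$. Then $\chi^h\to1$ in measure, so $\chi^hS^h\deb S$ weakly in $L^1$. Where $\chi^h=1$ we have $|F^h-Id|\le C\delta^{1/2}$, and \eqref{taylor} yields
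$$\epsilon^{-2}\cJ^h(y^h)\ge\big(\tfrac12+o(1)\big)\int_\Omega Q_3(\chi^hS^h).$$
The first claim follows because $Q_3$ is convex and nonnegative. Under the additional assumptions $F^h\to Id$ uniformly and $S^h\to S$ in $L^2$, so \eqref{taylor} gives the second claim.
\end{proof}

We now introduce the operator in \eqref{idea}. Let $V:=\operatorname{span}\{1,\gamma_2,\gamma_3\}$, which has dimension three by \eqref{span}, and let $\Pi$ be the orthogonal projection of $L^2(0,1)$ onto $V^\perp$. For $\theta\in L^2(0,1)$ define
$$(K\theta)(s):=-\int_0^s\tau(\xi)\cdot\Big(\int_0^\xi\theta n\,d\eta\Big)d\xi,\qquad \Lambda:=\Pi K .$$
The operator $\Lambda$ is bounded from $L^2(0,1)$ to $C^1([0,1])$.

\begin{lem}\label{ode}
\begin{itemize}
\item[(i)] For all $u\in W^{1,2}(0,1)$ and $v\in W^{1,2}(0,1;\R^3)$,
$$\|\Pi u-\Lambda(\dot v\cdot n)\|\le C\big(\|\dot u+v\cdot\tau\|+\|\dot v\cdot\tau\|\big).$$
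\item[(ii)] Let $\theta\in L^2(0,1)$, $q\in V$, and $u:=\Lambda\theta+q$. There is $v\in W^{1,2}(0,1;\R^3)$, depending linearly and continuously on $(\theta,q)$, such that
$$v_1=0,\qquad \dot v=\theta n,\qquad \dot u=-v\cdot\tau .$$
\item[(iii)] $\Lambda1=\Pi\int_0^sN$, and $\Lambda1\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) With $\theta:=\dot v\cdot n$ we have
$$v\cdot\tau=\tau\cdot\Big(v(0)+\int_0^s\theta n+\int_0^s(\dot v\cdot\tau)\tau\Big),\qquad
u=u(0)-\int_0^sv\cdot\tau+\int_0^s(\dot u+v\cdot\tau).$$
Hence $u-K\theta$ equals $u(0)-v(0)\cdot(\gamma-\gamma(0))$, which belongs to $V$, up to an error bounded by the right-hand side in (i). It remains to apply $\Pi$.

(ii) Since $u-K\theta\in V$, we can write $u=K\theta+a_0-a\cdot\gamma$ with unique $a_0\in\R$ and $a\in e_1^\perp$. Take $v:=a+\int_0^s\theta n$.

(iii) The formula is (i) with $u=\int_0^sN$ and $v=J\gamma$. If $\Lambda1=0$, then (ii) gives $v$ with $\dot v=n$ and $v\cdot\tau=0$. The function $z:=v\cdot n$ then satisfies $\dot z=1$ and $kz=\frac{d}{ds}(v\cdot\tau)=0$. So $k$ vanishes except at one point at most, and by continuity $k\equiv0$, a contradiction.
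\end{proof}

On functions of $(x_1,s)$, the operators $\Pi$ and $\Lambda$ act in the variable $s$. For $f\in L^2(\omega)$ and $\varphi\in C_0^\infty(0,L)$ we write
$$\test f\varphi:=\int_0^Lf(x_1,\cdot)\,\varphi(x_1)\,dx_1\in L^2(0,1).$$
Derivatives in $x_1$ are understood in the sense of distributions, that is, after testing with every such $\varphi$.

\section{Limit classes and an approximation result}\label{classes}

We first recall the classes of \cite{D}. The space $\mathcal G$ is the closure in $L^2(\omega)$ of
\begin{equation}\label{G}
\big\{\partial_1v_1:\ v\in C^5(\overline\omega;\R^3),\ \ \partial_sv_1+\partial_1v\cdot\tau=0,\ \ \partial_sv\cdot\tau=0\big\}.
\end{equation}
For $0\le\mu<+\infty$, a pair $(g,b)\in L^2(\omega)\times L^2(\omega)$ belongs to $\mathcal C_\mu$ if there is $v\in L^2(\omega;\R^3)$ with $\partial_sv\in L^2(\omega;\R^3)$ and
\begin{equation}\label{C}
\partial_sv\cdot\tau=0,\qquad \partial_s(\partial_sv\cdot n)=b,\qquad \partial_1^2v\cdot\tau+\mu\,\partial_sg=0,
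\end{equation}
and if in addition $g\in\mathcal G$ when $\mu=0$.

The class $\cA$ is a subspace of $X:=W^{1,2}(0,L)\times L^2(\omega)\times L^2(\omega)$. For $\mu<+\infty$ it consists of the triples $(w,g,b)$ with $w''=0$ and $(g,b)\in\mathcal C_\mu$. For $\mu=+\infty$ it consists of the triples such that
\begin{equation}\label{dsg}
\partial_sg=\alpha_1N+\alpha_2\tau_2+\alpha_3\tau_3\qquad\text{for some }\alpha_i\in L^2(0,L),
\end{equation}
with the further requirement that $\alpha_1=0$ if $\lambda=+\infty$, that $w\in W^{2,2}(0,L)$ and $\alpha_1=w''/\lambda$ if $0<\lambda<+\infty$, and that $w''=0$ if $\lambda=0$.

Let $\mathcal H$ be the closure of the range of $\Lambda$ in $L^2(0,1)$. We use the convention $1/\infty=0$.

\begin{prop}\label{char}
A triple $(w,g,b)\in X$ belongs to $\cA$ if and only if it satisfies the condition below that corresponds to $(\lambda,\mu)$.
\begin{itemize}
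\item[(a)] For $\lambda>0$: $\Pi g=\lambda^{-1}w''\Lambda1$.
\item[(b)] For $\lambda=0$, $\mu=+\infty$: $w''=0$, and $\Pi g=\alpha\Lambda1$ for some $\alpha\in L^2(0,L)$.
\item[(c)] For $0<\mu<+\infty$: $w''=0$, and
\begin{equation}\label{beta}
\mu\,\Pi g=\partial_1^2\Lambda\beta\quad\text{for some $\beta\in L^2(\omega)$ with }\partial_s\beta=b .
\end{equation}
\item[(d)] For $\mu=0$: $w''=0$, condition \eqref{beta} holds, and $\Pi g\in L^2(0,L;\mathcal H)$.
\end{itemize}
\end{prop}

\begin{proof}
Condition \eqref{dsg} says that $g-\alpha_1\int_0^sN\in L^2(0,L;V)$. By Lemma \ref{ode}(iii) this means $\Pi g=\alpha_1\Lambda1$. This proves (a) and (b). Note that for finite $\lambda$ the equation in (a) forces $w''\in L^2$, because $\Lambda1\ne0$.

If $v$ satisfies \eqref{C}, Lemma \ref{ode}(i) applied to $\mu\test g\varphi$ and $\test v{\varphi''}$ gives \eqref{beta} with $\beta=\partial_sv\cdot n$. Conversely, assume \eqref{beta} and choose $q\in W^{2,2}(0,L;V)$ with $\partial_1^2q=\mu(g-\Pi g)$. Then $u:=\Lambda\beta+q$ satisfies $\partial_1^2u=\mu g$. Lemma \ref{ode}(ii), applied for a.e.\ $x_1$, gives $v$ with $\partial_sv=\beta n$ and $\partial_su=-v\cdot\tau$, and this $v$ satisfies \eqref{C}.

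It remains to show that $\mathcal G$ equals the closed subspace $\mathcal G':=\{g:\Pi g\in L^2(0,L;\mathcal H)\}$. For $v$ as in \eqref{G}, Lemma \ref{ode}(i) applied to $\partial_1v_1$ and $\partial_1^2v$ shows that $\partial_1v_1\in\mathcal G'$. Conversely, a dense subspace of $\mathcal G'$ is spanned by the products $a''(x_1)u(s)$ with $u=\Lambda\theta+q$, where $a$ and $\theta$ are smooth and $q\in V$. With $v$ from Lemma \ref{ode}(ii), the field $a'ue_1+av$ is admissible in \eqref{G}. Hence $a''u\in\mathcal G$.
\end{proof}

The next result supplies the twist of the recovery sequence.

\begin{prop}\label{approx}
There is a subset of $\cA$, dense in $\cA$ for the norm of $X$, whose elements $(w,g,b)$ have the following property. The maps $w:[0,L]\to\R$ and $g:[0,L]\to L^2(0,1)$ are smooth, and there are $\Theta^h\in C^\infty([0,L];W^{1,\infty}(0,1))$ such that
\begin{gather}
\partial_1^j\Theta^h\to w^{(j)}\quad\text{uniformly, for }j=0,1,2,\label{T1}\\
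h^{-1}\partial_s\Theta^h\to b\quad\text{in }L^2(\omega),\qquad \|h^{-1}\partial_s\Theta^h\|_{L^\infty}\le C\delta^{-1/2},\label{T2}\\
\lambda_h^{-1}\partial_1^2\Lambda\Theta^h\to\Pi g\quad\text{uniformly.}\label{T3}
\end{gather}
\end{prop}

\begin{proof}
Let $(w,g,b)\in\cA$. In cases (c) and (d) of Proposition \ref{char} take $\beta$ from \eqref{beta}. In cases (a) and (b) set $\beta:=\int_0^sb$. In every case $\beta\in L^2(0,L;W^{1,2}(0,1))$.

{\bf Step 1: regularization in $x_1$.}
Fix a nonnegative $\rho\in C_0^\infty(0,L)$ with integral $1$. For $0<r<1$ and $f$ square integrable on $(0,L)$ with values in a Hilbert space, let
$$(T_rf)(x_1):=\int_0^Lf\big(rx_1+(1-r)\xi\big)\rho(\xi)\,d\xi .$$
This is a mollification composed with a dilation. Thus $T_rf$ is smooth on $[0,L]$, $T_rf\to f$ in $L^2$ as $r\to1$, and $\partial_1^jT_rf=r^jT_r\partial_1^jf$ whenever $\partial_1^jf\in L^2$. Conditions (a)--(d) are therefore preserved when $(w,g,\beta)$ is replaced by $(T_rw,r^2T_rg,T_r\beta)$. So we may assume that $w$, $g$, and $\beta$ are smooth functions of $x_1$ with values in $\R$, $L^2(0,1)$, and $W^{1,2}(0,1)$.

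{\bf Step 2: an auxiliary twist.}
We choose $\vartheta\in C^\infty(\overline\omega)$ as follows. In cases (a) and (c), $\vartheta:=0$. In case (b), $\vartheta=\vartheta(x_1)$ solves $\vartheta''=\alpha$. In case (d), the only condition on $g$ is $\Pi g\in L^2(0,L;\mathcal H)$. Approximating $\Pi g$ by finite sums of products $a''(x_1)\Lambda\theta(s)$ with $a$ and $\theta$ smooth, we may then assume $\Pi g=\partial_1^2\Lambda\vartheta$.

In each of the four cases $\lambda_h\vartheta\to0$ in $C^2(\overline\omega)$, $\mu_h\partial_s\vartheta\to0$ uniformly, and
\begin{equation}\label{three}
\lambda_h^{-1}w''\Lambda1+\mu_h^{-1}\partial_1^2\Lambda\beta+\partial_1^2\Lambda\vartheta\to\Pi g\quad\text{uniformly.}
\end{equation}
Indeed, the first term vanishes identically when $\lambda=0$, and the second does when $\mu=0$.

{\bf Step 3: interpolation in $s$.}
Let $I_h$ be piecewise affine interpolation on the partition of $[0,1]$ into $\lceil1/\delta\rceil$ equal intervals. For $f\in W^{1,2}(0,1)$, the derivative of $I_hf$ is the average of $\dot f$ on each interval. Hence it tends to $\dot f$ in $L^2$, has $L^2$ norm at most $\|\dot f\|$, and is bounded by $C\delta^{-1/2}\|\dot f\|$. Moreover $\|I_hf\|_{L^\infty}\le\|f\|_{L^\infty}$ and $\|I_hf-f\|\le C\delta\|\dot f\|$. We define
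$$\Theta^h:=w+h\,I_h\beta+\lambda_h\vartheta .$$
Since $I_h$ commutes with $\partial_1$, \eqref{T1} and \eqref{T2} follow. Finally, $\lambda_h^{-1}\partial_1^2\Lambda\Theta^h$ differs from the left-hand side of \eqref{three} by $\mu_h^{-1}\Lambda(I_h\partial_1^2\beta-\partial_1^2\beta)$. This is uniformly bounded by $C\delta/\mu_h=Ch^3$, which proves \eqref{T3}.
\end{proof}

\section{Compactness results}\label{compactness}

In this section and the next, $(y^h)\subset W^{1,2}(\Omega;\R^3)$ satisfies
\begin{equation}\label{bound}
\cJ^h(y^h)\le C\epsilon^2,
\end{equation}
and $O(a)$ stands for a function with $L^2$ norm at most $Ca$. We first show that, after a rigid motion, $y^h$ has the form \eqref{form}.

\begin{teo}\label{decomp}
There are $P^h\in SO(3)$ and $c^h\in\R^3$ such that $Y^h:=(P^h)^Ty^h-c^h$ converges to $x_1e_1$ in $W^{1,2}(\Omega;\R^3)$ and
$$\nabla_hY^h=Id+\frac\epsilon\delta A^h+\epsilon G^h .$$
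Here $A^h=A^h(x_1,s)$ is skew-symmetric with mean zero, and
\begin{equation}\label{bds}
\|A^h\|_{W^{1,2}(\omega)}+h^{-1}\|\partial_sA^h\|_{L^2(\omega)}+\|G^h\|_{L^2(\Omega)}\le C .
\end{equation}
\end{teo}

\begin{proof}
Put $F:=\nabla_hy^h$, so that $\|\dist(F,SO(3))\|\le C\epsilon$. Divide $\omega$ into $\lceil L/\delta\rceil\times\lceil h/\delta\rceil$ equal rectangles, and let $\eta_z$ be the continuous piecewise bilinear hat function of the node $z$. Then $\sum_z\eta_z=1$, $|\partial_1\eta_z|\le C/\delta$, and $|\partial_s\eta_z|\le Ch/\delta$. Almost every point of $\Omega$ lies in at most four of the sets $\Omega_z:=\Omega\cap\{\eta_z>0\}$.

In the variables $(x_1/\delta,hs/\delta,t)$, the set $\Omega_z$ is a box with sides between $\frac12$ and $2$. On this box the gradient of $\psi^h/\delta$ is $(e_1\,|\,(1-\delta tk/h)\tau\,|\,n)$, which is within $C\delta/h$ of a constant rotation. So Theorem \ref{fjm} applies on all the sets $\psi^h(\Omega_z)$ with the same constant. It gives $R_z\in SO(3)$ with
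$$\|F-R_z\|_{L^2(\Omega_z)}\le C\|\dist(F,SO(3))\|_{L^2(\Omega_z)} .$$
Let $R:=\sum_z\eta_zR_z$. Since $R-F=\sum_z\eta_z(R_z-F)$ and $\nabla R=\sum_z(R_z-F)\otimes\nabla\eta_z$, we get
$$\|R-F\|\le C\epsilon,\qquad\|\partial_1R\|\le C\epsilon/\delta,\qquad\|\partial_sR\|\le Ch\epsilon/\delta .$$
In particular $\|\dist(R,SO(3))\|\le C\epsilon$.

Let $P^h$ be a rotation nearest to the mean of $R$, and let $Z:=(P^h)^TR-Id$. By minimality the mean of $Z$ is symmetric. By Poincar\'e's inequality the mean of $R$ is within $C\epsilon/\delta$ of $SO(3)$, and so $\|Z\|_{W^{1,2}(\omega)}\le C\epsilon/\delta$. At each point, a rotation $Q$ nearest to $Id+Z$ satisfies $|Q-Id|\le2|Z|$ and $\sym(Q-Id)=-\frac12(Q-Id)^T(Q-Id)$. Therefore
$$|\sym Z|\le\dist(R,SO(3))+2|Z|^2 .$$
The embedding $W^{1,2}(\omega)\subset L^4(\omega)$ and \eqref{scal} give $\|\sym Z\|\le C\epsilon+C\epsilon^2/\delta^2\le C\epsilon$. Hence
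$$A^h:=\frac\delta\epsilon(Z-\sym Z),\qquad G^h:=\frac1\epsilon\big((P^h)^T(F-R)+\sym Z\big)$$
have the required properties. Finally, choose $c^h$ so that $Y^h-\psi^h$ has mean zero. Since $\nabla_hY^h\to Id$ in $L^2$, Poincar\'e's inequality gives $Y^h\to x_1e_1$ in $W^{1,2}$.
\end{proof}

Write $g^h:=g^h[Y^h]$, $w^h:=w^h[Y^h]$, and $U^h:=(Y^h-\psi^h)/\epsilon$. Theorem \ref{decomp} reads
\begin{equation}\label{dU}
\begin{gathered}
\partial_1U^h=(\delta^{-1}A^h+G^h)e_1,\qquad \partial_sU^h=(h-\delta tk)(\delta^{-1}A^h+G^h)\tau,\\
\partial_tU^h=(A^h+\delta G^h)n .
\end{gathered}
\end{equation}
We denote the average in $t$ by a bar. Since $A^h$ does not depend on $t$,
\begin{equation}\label{dUbar}
\partial_1\bar U^h=\frac1\delta A^he_1+O(1),\qquad\partial_s\bar U^h=\frac h\delta A^h\tau+O(h).
\end{equation}
As $A^h$ is skew-symmetric, we also have
\begin{equation}\label{gwh}
g^h=G^h_{11},\qquad w^h=\frac\delta h\,\partial_s\bar U^h\cdot n=A^h_{32}+O(\delta).
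\end{equation}

\begin{prop}\label{conv}
There are $w\in W^{1,2}(0,L)$, $b,\beta_0\in L^2(\omega)$, and $G\in L^2(\Omega;\mthree)$ such that, along a subsequence,
\begin{gather*}
A^h\to wJ,\qquad w^h\to w\qquad\text{strongly in }L^2,\\
G^h\deb G,\qquad g^h\deb g:=G_{11},\qquad h^{-1}(\partial_sA^h)n\deb-w'e_1-b\tau\qquad\text{weakly in }L^2,\\
\beta^h:=\frac1h\Big(w^h-\int_0^1w^h\,ds\Big)\deb\beta_0\quad\text{weakly in }L^2(\omega),\qquad\partial_s\beta_0=b,\\
h^{-1}\partial_sw^h\deb b\quad\text{weakly in }W^{-1,2}(\omega).
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{bds} we may assume that $G^h\deb G$ and $h^{-1}\partial_sA^h\deb B$ in $L^2$, and that $A^h\to A$ weakly in $W^{1,2}$ and strongly in $L^2$. The fields $A$ and $B$ are skew-symmetric, and $A=A(x_1)$ has mean zero. Compute $\frac\delta h\partial_1\partial_s\bar U^h$ from each of the two formulas \eqref{dUbar} and pass to the limit in the sense of distributions. This gives
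$$Be_1=A'\tau .$$
In particular $A'e_1\cdot\tau=-B_{11}=0$, so $A'e_1=0$ by \eqref{span}. Since $A$ has mean zero, $Ae_1=0$, that is, $A=wJ$ with $w\in W^{1,2}(0,L)$. Then $Be_1=w'n$, and with $b:=B_{32}$ skew-symmetry gives $Bn=-w'e_1-b\tau$.

The statements on $g^h$ and $w^h$ follow from \eqref{gwh} and $\delta/h\to0$. By \eqref{gwh}, \eqref{bds}, and Poincar\'e's inequality in $s$, the sequence $\beta^h$ is bounded in $L^2$. Any weak limit $\beta_0$ satisfies $\partial_s\beta_0=b$, because $\partial_s\beta^h=h^{-1}\partial_sw^h$.
\end{proof}

\section{The limit strain and the liminf inequality}\label{lower}

We now identify the dependence of $G$ on $t$ and derive the constraints. We abbreviate $H:=H(s,w',b)$.

\begin{teo}\label{strain}
The limits in Proposition \ref{conv} satisfy
\begin{equation}\label{Gt}
G-\bar G=-tH+\zeta\otimes n\qquad\text{for some }\zeta\in L^2(\Omega;\R^3).
\end{equation}
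In particular $g$ does not depend on $t$. Moreover $(w,g,b)\in\cA$.
\end{teo}

\begin{proof}
{\bf Step 1: dependence on $t$.}
Equate the mixed derivatives of $U^h$ in \eqref{dU}, and use $\dot n=-k\tau$:
$$\partial_tG^he_1=\partial_1(A^h+\delta G^h)n,\qquad
\partial_t\Big(\Big(1-\frac{\delta tk}{h}\Big)G^h\tau\Big)=\frac1h(\partial_sA^h)n+\frac\delta h\partial_s(G^hn).$$
In the limit, $\partial_tGe_1=-w'\tau=-He_1$ and $\partial_tG\tau=-w'e_1-b\tau=-H\tau$. This is \eqref{Gt}.

{\bf Step 2: the compatibility identity.}
Fix $\varphi\in C_0^\infty(0,L)$ and set
$$u:=\test{\bar g^h}\varphi=-\test{\bar U^h_1}{\varphi'},\qquad v:=h\test{\bar U^h}{\varphi''}.$$
By \eqref{dUbar} and the skew-symmetry of $A^h$,
$$\dot u+v\cdot\tau=-\test{\partial_s\bar U^h\cdot e_1+h\,\partial_1\bar U^h\cdot\tau}{\varphi'}=O(h),\qquad\dot v\cdot\tau=O(h^2).$$
By \eqref{gwh}, $\dot v\cdot n=\lambda_h^{-1}\test{w^h}{\varphi''}$. Lemma \ref{ode}(i) therefore gives
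\begin{equation}\label{key}
\Pi\test{\bar g^h}\varphi=\lambda_h^{-1}\Lambda\test{w^h}{\varphi''}+O(h)\qquad\text{in }L^2(0,1).
\end{equation}

{\bf Step 3: the constraints.}
We check the conditions of Proposition \ref{char}. If $\lambda>0$, the limit of \eqref{key} is (a).

Let $\lambda=0$. Multiplying \eqref{key} by $\lambda_h$ we find $w''\Lambda1=0$, so $w''=0$. Let $\Pi'$ be the orthogonal projection of $L^2(0,1)$ onto $(\Lambda1)^\perp$. Since $w^h-h\beta^h$ does not depend on $s$, applying $\Pi'$ to \eqref{key} gives
$$\Pi'\Pi\test{\bar g^h}\varphi=\mu_h^{-1}\Pi'\Lambda\test{\beta^h}{\varphi''}+O(h).$$
If $\mu=+\infty$, we obtain $\Pi'\Pi g=0$, which is (b).

If $\mu<+\infty$, we multiply by $\mu_h$ and obtain $\partial_1^2\Pi'f=0$, where $f:=\mu\Pi\hat g-\Lambda\beta_0$ and $\hat g\in L^2(\omega)$ solves $\partial_1^2\hat g=g$. Now $\Pi'f=f-a\Lambda1$ for some $a\in L^2(0,L)$. Hence \eqref{beta} holds with $\beta:=\beta_0+a$, and (c) follows.

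Finally, the first term on the right of \eqref{key} lies in the weakly closed space $\mathcal H$. So $\Pi\test g\varphi\in\mathcal H$ for every $\varphi$, which completes (d).
\end{proof}

For $(w,g,b)\in\cA$ we define
$$\cJ_{\lambda,\mu}(w,g,b):=\frac1{24}\int_\omega Q_2(s,w',b)\,dx_1ds+\frac12\int_\omega\mathbb Eg^2\,dx_1ds,$$
and we set $\cJ_{\lambda,\mu}:=+\infty$ elsewhere in $X$.

\begin{teo}\label{liminf}
Assume \eqref{scal}, and let $(y^h)\subset W^{1,2}(\Omega;\R^3)$ satisfy \eqref{bound}. There are $P^h\in SO(3)$, $c^h\in\R^3$, and $(w,g,b)\in\cA$ such that $Y^h:=(P^h)^Ty^h-c^h$ converges to $x_1e_1$ in $W^{1,2}(\Omega;\R^3)$ and, along a subsequence,
$$g^h[Y^h]\deb g\ \text{ in }L^2(\Omega),\qquad w^h[Y^h]\to w\ \text{ in }L^2(\omega),\qquad \frac1h\partial_sw^h[Y^h]\deb b\ \text{ in }W^{-1,2}(\omega).$$
Moreover
$$\liminf_{h\to0}\frac{\cJ^h(Y^h)}{\epsilon^2}\ge\cJ_{\lambda,\mu}(w,g,b).$$
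\end{teo}

\begin{proof}
Pass first to a subsequence realizing the lower limit of $\epsilon^{-2}\cJ^h(y^h)=\epsilon^{-2}\cJ^h(Y^h)$. Theorem \ref{decomp}, Proposition \ref{conv}, and Theorem \ref{strain} give everything except the inequality. Lemma \ref{energy} applies with $S=\sym G-\frac\ell2w^2J^2$. Since $Je_1=0$, we have $\bar S_{11}=g$. By \eqref{Gt} and \eqref{coeff},
$$\int_\Omega Q_3(S)=\int_\omega Q_3(\bar S)+\int_\Omega Q_3(-tH+\zeta\otimes n)\ge\int_\omega\mathbb Eg^2+\frac1{12}\int_\omega Q_2(s,w',b).\qedhere$$
\end{proof}

\section{Construction of the recovery sequence}\label{upper}

The lower bound is attained for all values of $\lambda$ and $\mu$, with no further condition on $k$.

\begin{teo}\label{limsup}
Assume \eqref{scal}. For every $(w,g,b)\in\cA$ there is $(y^h)\subset W^{1,2}(\Omega;\R^3)$ such that $y^h\to x_1e_1$ in $W^{1,2}(\Omega;\R^3)$,
\begin{equation}\label{rec}
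g^h[y^h]\to g,\qquad w^h[y^h]\to w,\qquad\frac1h\partial_sw^h[y^h]\to b\qquad\text{strongly in }L^2,
\end{equation}
and
$$\limsup_{h\to0}\frac{\cJ^h(y^h)}{\epsilon^2}\le\cJ_{\lambda,\mu}(w,g,b).$$
\end{teo}

\begin{proof}
The functional $\cJ_{\lambda,\mu}$ is continuous on $\cA$ for the norm of $X$. By a diagonal argument we may assume that $(w,g,b)$ and $\Theta^h$ are as in Proposition \ref{approx}.

{\bf Step 1: the displacement of the mid-surface.}
Choose $q\in C^\infty([0,L];V)$ with $\partial_1^2q=g-\Pi g$, and put $u^h:=\lambda_h^{-1}\Lambda\Theta^h+q$. By \eqref{T3}, $\partial_1^2u^h\to g$ uniformly. Lemma \ref{ode}(ii) gives $v^h$, smooth in $x_1$, with
$$v_1^h=0,\qquad\partial_sv^h=\lambda_h^{-1}\Theta^hn,\qquad\partial_su^h=-v^h\cdot\tau .$$
By \eqref{T1},
\begin{equation}\label{uv}
|\partial_1^ju^h|+|\partial_1^jv^h|\le C(1+h^2/\delta)\qquad\text{for }j=0,1,2 .
\end{equation}
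Define
$$\Phi^h:=\partial_1u^h\,e_1+\frac1hv^h,\qquad A^h:=\Theta^hJ+\frac\delta h\big(\partial_1v^h\otimes e_1-e_1\otimes\partial_1v^h\big).$$
The field $A^h$ is skew-symmetric, and
\begin{equation}\label{dPhi}
\partial_1\Phi^h=\partial_1^2u^h\,e_1+\frac1\delta A^he_1,\qquad\partial_s\Phi^h=\frac h\delta A^h\tau .
\end{equation}
Since $\frac\delta h(1+h^2/\delta)\to0$, \eqref{uv} and \eqref{T1} show that $A^h\to wJ$ and $\partial_1A^h\to w'J$ uniformly. By \eqref{T1} and \eqref{T2},
$$\frac1h(\partial_sA^h)n=-\partial_1\Theta^h\,e_1-\frac1h\partial_s\Theta^h\,\tau\to-w'e_1-b\tau\qquad\text{in }L^2(\omega),$$
and this sequence is bounded by $C\delta^{-1/2}$ in $L^\infty$.

{\bf Step 2: the deformation.}
Fix $M\in C^\infty(\overline\omega;\mthree)$ with $Me_1=0$, and $\sigma\in C^\infty(\overline\omega;\R^3)$. We define the Lipschitz maps
$$y^h:=\psi^h+\epsilon\big(\Phi^h+tA^hn+\zeta^h\big),\qquad\zeta^h:=h\int_0^sM\tau\,d\xi+\delta\Big(tMn-\frac{t^2}2\sigma\Big).$$
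Note that $\nabla_h\zeta^h\to M-t\sigma\otimes n$ uniformly. By \eqref{dPhi},
$$\partial_s(\Phi^h+tA^hn)=\frac{h-\delta tk}{\delta}A^h\tau+t(\partial_sA^h)n .$$
Thus $y^h$ satisfies \eqref{form} with
$$G^h=\partial_1^2u^h\,e_1\otimes e_1+t\,(\partial_1A^h)n\otimes e_1+\frac{t}{h-\delta tk}(\partial_sA^h)n\otimes\tau+\nabla_h\zeta^h .$$
By Step 1, $\|G^h\|_{L^\infty}\le C\delta^{-1/2}$ and
$$G^h\to g\,e_1\otimes e_1+M-t(H+\sigma\otimes n)\qquad\text{strongly in }L^2(\Omega;\mthree).$$

It follows that $\nabla_hy^h\to Id$ uniformly. By \eqref{uv} and \eqref{scal}, also $y^h-\psi^h\to0$ uniformly, so $y^h\to x_1e_1$ in $W^{1,2}$. Next,
$$g^h[y^h]=G^h_{11},\qquad w^h[y^h]=\Theta^h+\delta\,n\cdot M\tau-\frac{\delta^2}{24h}\,\partial_s\sigma\cdot n .$$
Hence \eqref{rec} follows from \eqref{T1}, \eqref{T2}, and $\delta/h\to0$.

{\bf Step 3: the energy.}
The second part of Lemma \ref{energy} gives
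$$\lim_{h\to0}\frac{\cJ^h(y^h)}{\epsilon^2}=\frac12\int_\omega Q_3\Big(g\,e_1\otimes e_1+M-\frac\ell2w^2J^2\Big)+\frac1{24}\int_\omega Q_3(H+\sigma\otimes n).$$
The right-hand side is continuous in $(M,\sigma)$ for the $L^2$ norm. It equals $\cJ_{\lambda,\mu}(w,g,b)$ when $M=gM_0+\frac\ell2w^2J^2$, with $M_0$ a minimizer in the definition of $\mathbb E$, and $\sigma$ is the minimizer in the definition of $Q_2(s,w',b)$. This $M$ belongs to $L^2$ and satisfies $Me_1=0$. This $\sigma$ belongs to $L^2$, because it is linear in $(w',b)$ with coefficients continuous in $s$. We approximate both by smooth fields, keeping $Me_1=0$, and conclude by a diagonal argument.
\end{proof}

\begin{oss}
The mesh size $\delta$ in Proposition \ref{approx} meets two requirements. It is small compared with $\mu_h$, so the interpolation error does not appear in the axial strain. It is also large enough for $\delta G^h$ to stay bounded, so the gradients remain in the region where $W$ is of class $C^2$. Neither requirement involves the zeros of $k$.
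\end{oss}

\end{document}
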